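# Sharp tracking rates for fixed gain recursions with discontinuous updates and dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recursion $\theta_{t+1}=\theta_t+\lambda H(\theta_t,X_{t+1})$, where $H$ may be discontinuous in $\theta$ and $X$ need not be Markov. Chau, Kumar, Rásonyi and Sabanis proved an $L^1$ tracking bound of order $\sqrt\lambda$ under conditional Lipschitz continuity and two mixing hypotheses. We bound the whole tail of the tracking error, uniformly in time and with no mixing hypothesis, by tails of noise sums at deterministic parameters. This gives higher moments, removes either one of the two mixing hypotheses, and covers long memory. We then find the exact worst-case rate under conditional $\alpha$-Hölder continuity and forgetting at rate $j^{-b}$, for all $\alpha\in(0,1]$ and $b>0$. It equals $\sqrt\lambda$ if and only if $b>1/2$ and $1/\alpha+1/(2b)\le2$.

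## 1. Introduction

Let $G(\theta)=EH(\theta,X_t)$, and let $z_{t+1}=z_t+\lambda G(z_t)$, $z_0=\theta_0$, be the averaged recursion.

### Previous results

For general discontinuous $H$ and non-Markovian data, the best bound I know is the main theorem of Chau, Kumar, Rásonyi and Sabanis [1]. There $H$ is bounded, $X$ is a causal function of an i.i.d. sequence, and the mean ODE is exponentially stable. They prove
$$\sup_tE|\theta_t-z_t|\le C\sqrt\lambda$$
under three further hypotheses:

- **(CLC)** $E[\,|H(\theta,X_1)-H(\theta',X_1)|\mid\mathcal F_0]\le K|\theta-\theta'|$.
- **(UCLM)** $H(\theta,X_t)$ is uniformly conditionally $L$-mixing of order $(r,1)$ for some $r>2$.
- **(F)** $E\sup_\theta\sum_{k\ge1}|E[H(\theta,X_k)\mid\mathcal F_0]-G(\theta)|<\infty$.

They leave higher moments open. For linear processes with coefficients $O(j^{-\beta})$ they need $\beta>5/2$. The earlier theorem of Gerencsér [3] has hypotheses that force $H$ to be continuous in $\theta$.

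Other work covers neighbouring cases.

- Fort, Moulines, Schreck and Vihola [4] and Laruelle and Pagès [5] prove almost sure convergence for discontinuous updates with decreasing gains.
- For Markov data, bias estimates and steady-state limits are known under smoothness or contraction hypotheses [6, 7].
- The scalar quantile recursion is analysed in [8] for independent data, and in [9] for finite memory and decreasing gains.
- Chandak, Yadav, Özgür and Bambos [10] treat additive long-memory noise with decreasing gains.
- Lee, Zummo and Wu [11] obtain the fixed gain $L^2$ rates $\sqrt\lambda$ (short memory) and $\lambda^{\beta-1/2}$ (long memory), with limit laws. They treat the scalar expectile recursion, whose update map is a contraction for every data value.
- Röckner, Sun and Xie [12] give averaging rates for fast–slow diffusions with Hölder coefficients.

### What is new

1. **A transfer theorem** (Theorem 1). Tail bounds for noise sums at deterministic parameters pass to the tracking error, in any dimension and with no logarithmic loss. Condition (CLC) may be replaced by an unconditional one.
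2. **A stronger form of the theorem of [1]** (Corollaries 2 and 3). Either (UCLM) or (F) can be deleted. Ordinary $L$-mixing of order $r$ gives all moments below $r$. For linear processes the rate $\sqrt\lambda$ holds for $\beta>1$, and we get the optimal rate for every $\beta>1/2$.
3. **The exact trade-off between regularity and memory** (Theorems 4 and 5). The upper and lower bounds match, including the logarithms. They also show that the transfer theorem fails for every Hölder exponent below one.

## 2. Setting and results

Let $(X_t)_{t\in\mathbb Z}$ take values in a Polish space and be adapted to a filtration $(\mathcal F_t)_{t\in\mathbb Z}$. Let $V\subset\mathbb R^N$ be compact and fix $\xi\in V$. Let $H(\theta,x)\in\mathbb R^N$, $\theta\in V$, be Borel with $|H|\le B$. Suppose that $G(\theta)=EH(\theta,X_t)$ does not depend on $t$. We assume throughout:

**(S)** $G$ is $L$-Lipschitz on $V$. The flow $\varphi_s$ of $\dot y=G(y)$ maps $V$ into $V$, and for some $C_0\ge1$ and $\gamma>0$,
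$$|\varphi_sx-\varphi_sx'|\le C_0e^{-\gamma s}|x-x'|\qquad(x,x'\in V,\ s\ge0).$$
For some $d>0$, $V$ contains the open $d$-neighbourhood of the orbit $\{\varphi_s\xi:s\geq 0\}$.

The algorithm starts at $\theta_0=\xi$ and is
$$\theta'_{t+1}=\theta_t+\lambda H(\theta_t,X_{t+1}),\qquad 
\theta_{t+1}=\begin{cases}\theta'_{t+1}&\text{if }\theta'_{t+1}\in V,\\ \xi&\text{otherwise.}\end{cases}$$
The second case is a *reset at time $t+1$*, a standard device [2]. If the iterates are confined to $V$, this is the plain recursion.

Put $y_t=\varphi_{\lambda t}\xi$ and $e_t=\theta_t-y_t$. We shall see that $|z_t-y_t|\le C\lambda$. By (S), $G$ has a unique zero $\theta^*\in V$, and $|y_t-\theta^*|\le\lambda$ for $t\ge C\lambda^{-1}\log(1/\lambda)$. So bounds on $e_t$ apply to $\theta_t-z_t$, and after that time to $\theta_t-\theta^*$.

All statements are for sufficiently small $\lambda$. The constants $c,C>0$ never depend on $\lambda$, $t$ or $u$.

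Let $h_k(\theta)$ be the integral of $H(\theta,\cdot)$ against a regular conditional law of $X_{k+1}$ given $\mathcal F_k$. We use two alternative regularity conditions, both of which allow discontinuous $H$.

**(R$_\alpha$)** Almost surely, $|h_k(\theta)-h_k(\theta')|\le K|\theta-\theta'|^\alpha$ for all $k\ge0$ and $\theta,\theta'\in V$.

**(B)** For each $\theta\in V$ and $\delta>0$ there is a Borel function $0\le\omega_{\theta,\delta}\le2B$ with $E\omega_{\theta,\delta}(X_k)\le K\delta$ for all $k$, such that $|H(\theta',x)-H(\theta,x)|\le\omega_{\theta,\delta}(x)$ whenever $|\theta'-\theta|\le\delta$.

We read (CLC) as holding simultaneously for all $\theta,\theta'$ under the conditional law, since [1] applies it at random parameters. It then implies (R$_1$). Condition (B) is condition H4 of [4] with exponent one. It involves only the marginal law, so conditional laws may have atoms.

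### The Lipschitz case

A *test sequence* is a sequence
$$f_{k+1}=H(x_k,X_{k+1})-G(x_k),$$
where $(x_k)\subset V$ is **deterministic**. When we work under (B), the sequences $f_{k+1}=\omega_{x_k,\delta}(X_{k+1})-E\omega_{x_k,\delta}(X_{k+1})$, $\delta>0$, also count as test sequences. Define
$$\Psi(u)=\sup_{f,\ s\ge0}P\Big(\lambda\max_{n\le1/\lambda}\Big|\sum_{k=s+1}^{s+n}f_k\Big|>u\Big).$$

**Theorem 1.** Under (B), for all $t\ge0$ and $u\ge C\lambda$,
$$P\Big(\max_{t\le k\le t+1/\lambda}|e_k|>u\Big)\le C\sum_{j\ge0}\Psi(c2^ju).\tag{1}$$
Under (R$_1$) the same holds with $Ce^{-cu^2/\lambda}$ added on the right. The constants depend only on $N,B,K,L,C_0,\gamma,d$ and $\operatorname{diam}V$.

A reset at time $k+1$ requires $|e_k|>d/2$. So the probability of any reset by time $t$ is at most $1+\lambda t$ times the bound at $u=d/2$. Taking $H=G$, for which (B) holds with $\Psi=0$, gives $|z_t-y_t|\le C\lambda$.

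For a sequence $a(j)\ge0$ write
$$\Lambda(m)=1+\sum_{i\ge0:\ 2^i\le m}2^{i/2}a(2^i).$$
If $a(j)\asymp j^{-b}$, then $\Lambda(m)$ is of order $1$, $\log m$ or $m^{1/2-b}$ according as $b>1/2$, $b=1/2$ or $b<1/2$.

**Corollary 2.** Assume (R$_1$) or (B).

(i) If $\Gamma:=\sup_{f,k}\sum_{j\ge1}\|E[f_k\mid\mathcal F_{k-j}]\|_1<\infty$, then $P(|e_t|>u\sqrt\lambda)\le Cu^{-2}$.

(ii) If $2\le r<\infty$ and $\|E[f_k\mid\mathcal F_{k-j}]\|_r\le a(j)$ for all test sequences and all $k,j\geq1$, then
$$P\big(|e_t|>u\sqrt\lambda\,\Lambda(1/\lambda)\big)\le Cu^{-r}.$$

(iii) If the hypothesis of (ii) holds with $r=\infty$, the bound improves to $Ce^{-cu^2}$.

**Corollary 3.** In the setting of [1], assume their hypotheses on the ODE (recalled in Section 5) and (CLC). Then there is a set $V$ satisfying (S), and no reset occurs while the iterates stay in their confinement set $D_\theta$. Moreover
$$\sup_t\|\theta_t-z_t\|_p\le C_p\sqrt\lambda$$
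in each of the following cases:

(a) for $p<2$, under (F) alone, or under ordinary uniform $L$-mixing of order $1$ alone;

(b) for $p<r$, under ordinary uniform $L$-mixing of order $r\ge2$ alone;

(c) for $p<r$, and in particular in mean square, under (UCLM) alone.

### The Hölder case

Here we use forgetting at parameters determined by the past.

**(M$_p$)** For all $k$, all $j\ge1$ and all $\mathcal F_{k-j}$-measurable $\vartheta\in V$,
$$\|E[H(\vartheta,X_k)-G(\vartheta)\mid\mathcal F_{k-j}]\|_p\le a(j).$$

Define
$$\mathcal R_{\alpha,b}(\lambda)=\begin{cases}
\lambda^{\min\{1/2,\ 2\alpha b/(\alpha+2b)\}},&b>1/2,\\
\sqrt\lambda\,\log(1/\lambda),&b=1/2,\ \alpha=1,\\
(\lambda\log(1/\lambda))^{\alpha/(1+\alpha)},&b=1/2,\ \alpha<1,\\
\lambda^{\alpha b/(\alpha+b-\alpha b)},&b<1/2.
\end{cases}$$

**Theorem 4.** Let $0<\alpha\le1$ and $2\le p<\infty$. Assume (R$_\alpha$), (M$_p$), and that no resets occur. If $\alpha=1$, then $\sup_t\|e_t\|_p\le C\sqrt\lambda\,\Lambda(1/\lambda)$. If $\alpha<1$, then uniformly over powers of two $m\le1/\lambda$,
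$$\sup_t\|e_t\|_p\le C\Big[\sqrt\lambda\,\Lambda(m)+a(m)+\big(\lambda\sqrt m\,\Lambda(m)\big)^\alpha+(\lambda m)^{\alpha/(1-\alpha)}\Big].\tag{2}$$
In particular, if $a(j)=O(j^{-b})$, then $\sup_t\|e_t\|_p\le C\,\mathcal R_{\alpha,b}(\lambda)$.

**Theorem 5.** For every $\alpha\in(0,1]$ and $b>0$ there is a pair $(H,X)$, independent of $\lambda$, with the following properties. The dimension $N$ is at most $2$, $G$ is smooth, $X$ is a causal function of an i.i.d. sequence, and no resets occur. Conditions (S) and (R$_\alpha$) hold, and (M$_p$) holds for every $p<\infty$ with $a(j)=C_pj^{-b}$. Nevertheless,
$$\limsup_{\lambda\to0}\ \frac{\limsup_{t\to\infty}E|e_t|}{\mathcal R_{\alpha,b}(\lambda)}>0.$$

Given $\alpha<1$, choose $b>1/2$ with $1/\alpha+1/(2b)>2$. In the corresponding model, the normalised sums of $H(x_k,X_{k+1})-G(x_k)$ are $O(\sqrt\lambda)$ in every $L^p$, by Lemma 7 below. Yet along a sequence of gains the error exceeds $\sqrt\lambda$ by a power of $1/\lambda$. So (R$_1$) cannot be replaced by (R$_\alpha$) in Theorem 1.

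## 3. Two standard lemmas

Write $w_k=\lambda\big(H(\theta_k,X_{k+1})-G(\theta_k)\big)$.

**Lemma 6.** Suppose $\sigma<\tau$, $\lambda(\tau-\sigma)\le T$, and no reset occurs in $(\sigma,\tau)$. Then
$$|\theta'_\tau-\varphi_{\lambda(\tau-\sigma)}\theta_\sigma|\le e^{LT}\Big(\max_{\sigma\le j<\tau}\Big|\sum_{k=\sigma}^jw_k\Big|+LBT\lambda\Big).$$

*Proof.* We have $|\varphi_\lambda x-x-\lambda G(x)|\le LB\lambda^2$. Subtract the two recursions, sum over time, and apply the discrete Gronwall lemma. ∎

For $\mathbb R^N$-valued martingale differences $D_k$ and $p\ge2$, Doob's inequality and Rio's inequality [13], applied coordinatewise, give
$$\Big\|\max_{j\le n}\Big|\sum_{k\le j}D_k\Big|\Big\|_p\le C_N\sqrt p\,\Big(\sum_{k\le n}\|D_k\|_p^2\Big)^{1/2}.\tag{3}$$

The next lemma is a nonstationary inequality of Maxwell–Woodroofe type (compare [14]). The telescoping idea goes back to McLeish [15].

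**Lemma 7.** Let $p\ge2$. Let $\zeta_k$ be $\mathcal F_k$-measurable, with $\|\zeta_k\|_p\le v_0$ and $\|E[\zeta_k\mid\mathcal F_{k-j}]\|_p\le v_j$ for $1\le j\le m$. If $m\le n$ and $m$ is a power of two, then
$$\Big\|\max_{j\le n}\Big|\sum_{k=s+1}^{s+j}\zeta_k\Big|\Big\|_p\le C\sqrt{pn}\Big(v_0+\sum_{2^i<m}2^{i/2}v_{2^i}\Big)+nv_m.$$

*Proof.* Write
$$\zeta_k=(\zeta_k-E[\zeta_k\mid\mathcal F_{k-1}])+\sum_{2^i<m}D^i_k+E[\zeta_k\mid\mathcal F_{k-m}],$$
where $D^i_k=E[\zeta_k\mid\mathcal F_{k-2^i}]-E[\zeta_k\mid\mathcal F_{k-2^{i+1}}]$. Use (3) for the first term and the triangle inequality for the last.

Along each residue class modulo $2^i$, the $D_k^i$ are martingale differences of norm at most $2v_{2^i}$. Each of the $2^i$ classes has at most $2n/2^i$ terms. By (3), together they contribute at most $C\sqrt{pn}\,2^{i/2}v_{2^i}$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

The idea is that at each error scale, a bounded number of deterministic paths suffices to certify that the error halves over one block. Comparison with the ODE on blocks is classical [1, 3]. Nets and envelopes are borrowed from empirical process theory.

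### Tests

A *test* consists of an integer interval $I$ with $\lambda|I|\le1$, a deterministic path $(x_k)_{k\in I}$ in $V$, and a radius $\delta>0$. We attach two sequences to it. The first is $H(x_k,X_{k+1})-G(x_k)$. Under (B), the second is $\omega_{x_k,\delta}(X_{k+1})$ minus its mean. Under (R$_1$), the second is the bounded martingale difference
$$M_k=H(\theta_k,X_{k+1})-H(x_k,X_{k+1})-h_k(\theta_k)+h_k(x_k).\tag{4}$$

The test *passes at level $\nu$* if, for both sequences, all sums over initial segments of $I$ have norm at most $\nu/\lambda$. It fails with probability at most $\widetilde\Psi(\nu)$. Here $\widetilde\Psi=2\Psi$ under (B). Under (R$_1$), the maximal Azuma inequality lets us take $\widetilde\Psi(\nu)=\Psi(\nu)+2Ne^{-c\nu^2/\lambda}$.

Suppose the test passes, and let $J\subset I$ be any interval on which $|\theta_k-x_k|\le\delta$. Then
$$\Big|\sum_{k\in J}w_k\Big|\le4\nu+(K+L)\delta\lambda|I|.\tag{5}$$
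To see this, write
$$w_k/\lambda=[H(x_k,X_{k+1})-G(x_k)]+[H(\theta_k,X_{k+1})-H(x_k,X_{k+1})]+[G(x_k)-G(\theta_k)].$$
The first bracket contributes at most $2\nu$, and the third at most $L\delta\lambda|I|$. Under (B), the second contributes at most $\lambda\sum_{k\in I}\omega_{x_k,\delta}(X_{k+1})\le\nu+K\delta\lambda|I|$. Under (R$_1$), it contributes at most $2\nu+K\delta\lambda|I|$ by (4).

### Step 1: the error halves over one block

Fix $T\ge1$ with $C_0e^{-\gamma T}\le1/4$. Put
$$R=2C_0+1,\quad A_1=4(LR+1),\quad A_2=4+(K+L)A_1,\quad\rho_0=d/(2R).$$
Fix $\kappa\in(0,1)$ such that
$$(A_2+1)\kappa\le1,\qquad e^{2LT}(4TA_2+2T)\kappa\le1/2.$$
For $\lambda\le\kappa$ let $\ell=\lfloor\kappa/\lambda\rfloor$, $q=\lceil T/(\lambda\ell)\rceil$ and $n=q\ell$. Then $T\le\lambda n\le2T$ and $q\le4T/\kappa$.

Fix $s\ge0$ and $\rho\in[LB\lambda/\kappa,\rho_0]$. Set $\delta=A_1\kappa\rho$ and $\nu=\kappa^2\rho$. Let $\mathcal N$ be a minimal $\delta/4$-net of the ball $\{|x|\le R\rho\}$. Split $[s,s+n)$ into $q$ pieces of length $\ell$. For each piece and each $x\in\mathcal N$, form the test with radius $\delta$ in which $x_k$ is a point of $V$ nearest to $y_k+x$.

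The number of these tests is bounded independently of $\rho$ and $\lambda$. For each, the right side of (5) is at most $A_2\kappa^2\rho$.

**Claim.** If $|e_s|\le2\rho$ and all these tests pass at level $\nu$, then $|e_k|\le R\rho$ on $[s,s+n]$ and $|e_{s+n}|\le\rho$.

We prove by induction on $j\in[s,s+n]$ that:

- no reset occurs in $(s,j]$, and $|e_k|\le R\rho$ for $s\le k\le j$;
- $|e_k-e_\sigma|\le\delta/4$ whenever $k\le j$ lies in the piece starting at $\sigma$.

The case $j=s$ is clear. Assume both statements for some $j<s+n$. For each piece starting at $\sigma\le j$, choose $x\in\mathcal N$ within $\delta/4$ of $e_\sigma$. For $k\le j$ in that piece, $|\theta_k-(y_k+x)|\le\delta/2$. Since $\theta_k\in V$, also $|x_k-(y_k+x)|\le\delta/2$. Hence $|\theta_k-x_k|\le\delta$ and (5) applies.

It follows that the partial sums of $w_s,\dots,w_j$ have norm at most $qA_2\kappa^2\rho\le4TA_2\kappa\rho$. By Lemma 6, the inequality $LB\lambda\le\kappa\rho$, and (S),
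$$|\theta'_{j+1}-y_{j+1}|\le\rho/2+2C_0e^{-\gamma\lambda(j+1-s)}\rho\le R\rho<d.\tag{6}$$
So there is no reset at $j+1$. If $\sigma$ starts the piece containing $j$, subtracting the recursions gives
$$|e_{j+1}-e_\sigma|\le\kappa LR\rho+A_2\kappa^2\rho+LB\lambda\kappa\le\kappa\rho(LR+1)=\delta/4.$$
This completes the induction. Taking $j+1=s+n$ in (6) gives $|e_{s+n}|\le\rho$, which proves the claim.

### Step 2: the top scale

We show that there is a constant $c_1>0$ such that
$$P(|e_t|>\rho_0)\le C\widetilde\Psi(c_1)\qquad\text{for all }t.\tag{7}$$

Choose $T'$ with $C_0e^{-\gamma T'}\operatorname{diam}V\le\rho_0/2$. Put $n'=\lceil T'/\lambda\rceil$ and $s=\max(t-2n',0)$. For a small constant $\kappa'$, cover $[s,t)$ by at most $C/\kappa'$ consecutive pieces of length $\lfloor\kappa'/\lambda\rfloor$. On each piece, test the constant paths from a finite $\kappa'$-net of $V$, with radius $(B+1)\kappa'$ and level $c_1=\kappa'^2$. Suppose all these tests pass.

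Let $s\le\sigma<\tau\le t$, with no reset in $(\sigma,\tau)$. On the intersection of $[\sigma,\tau)$ with any piece, $\theta_k$ stays within $(B+1)\kappa'$ of one net point. By (5), the partial sums of $w_k$ on $[\sigma,\tau)$ are at most $C\kappa'$, with $C$ independent of $\kappa'$. Choosing $\kappa'$ and then $\lambda$ small, Lemma 6 gives
$$|\theta'_\tau-\varphi_{\lambda(\tau-\sigma)}\theta_\sigma|\le\rho_0/2.\tag{8}$$

If $\theta_\sigma=\xi$ or $\tau-\sigma\ge n'$, then (8) puts $\theta'_\tau$ within $\rho_0<d$ of the orbit of $\xi$, so there is no reset at $\tau$. Thus if $s=0$ there is no reset in $(0,t]$. If $s>0$ there is at most one reset in $(s,t]$, and it occurs before $s+n'=t-n'$.

Apply (8) with $\tau=t$, and with $\sigma=0$ or $\sigma=t-n'$ respectively. Together with (S), this gives $|e_t|\le\rho_0$. A union bound over the tests proves (7).

### Step 3: iteration over scales

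Let $p_i(\rho)=P(|e_{in}|>\rho)$, so that $p_0=0$. For $\rho$ in the range of Step 1, both $p_{i+1}(\rho)$ and $P(\max_{in\le k\le(i+1)n}|e_k|>R\rho)$ are at most
$$p_i(2\rho)+C\widetilde\Psi(\kappa^2\rho).$$
Iterate until the index reaches $0$ or the radius exceeds $\rho_0$. In the latter case use (7). We obtain
$$P\Big(\max_{in\le k\le(i+1)n}|e_k|>R\rho\Big)\le C\sum_{j\ge0}\widetilde\Psi(\kappa^22^j\rho)+C\widetilde\Psi(c_1).$$

We may assume $u\le\operatorname{diam}V$. Take $\rho=u\min(1/R,\ \rho_0/\operatorname{diam}V)$, which is admissible for $u\ge C\lambda$. Since $\widetilde\Psi$ is nonincreasing, $\widetilde\Psi(c_1)\le\widetilde\Psi(c_1u/\operatorname{diam}V)$. Two blocks cover any window of length $1/\lambda$. So (1) holds with $\widetilde\Psi$ in place of $\Psi$.

Under (R$_1$), the Gaussian terms sum to at most $Ce^{-cu^2/\lambda}$ when $u\ge\sqrt\lambda$. For smaller $u$ the assertion is trivial. This proves Theorem 1. ∎

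### Proof of Corollary 2

We may assume $u\ge1$.

For (ii), apply Lemma 7 with $n=\lfloor1/\lambda\rfloor$ and $m$ the largest power of two not exceeding $n$. Since $\sqrt m\,a(m)\le\Lambda(m)$, the random variable in the definition of $\Psi$ has $L^r$ norm at most $C\sqrt r\,\Delta$, where $\Delta=\sqrt\lambda\,\Lambda(1/\lambda)$. Hence $\Psi(u\Delta)\le Cu^{-r}$, and Theorem 1 gives (ii).

In (iii) this norm bound holds for every finite $r$. Hence $\Psi(u\Delta)\le Ce^{-cu^2}$, and Theorem 1 applies again.

For (i) we use Garsia's argument, as in Dedecker and Rio [16]. Take one coordinate of a test sequence, with time shifted so that its partial sums are $S_1,\dots,S_n$. Let $S_k^*=\max(0,S_1,\dots,S_k)$ and $g_k=S^*_k-S^*_{k-1}\in[0,2B]$. Since $g_k>0$ implies $S_k^*=S_k$,
$$(S_n^*)^2\le2\sum_kg_kS_k=2S_n^*S_n-2\sum_kg_k(S_n-S_k).$$
Therefore $(S_n^*)^2\le4S_n^2-4\sum_kg_k(S_n-S_k)$.

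Both $f_k$ and $g_k$ are bounded and $\mathcal F_k$-measurable, and $\sum_{k<j\le n}\|E[f_j\mid\mathcal F_k]\|_1\le n\Gamma$. So both terms on the right have expectation $O(n)$. Applying this also to $-f$ gives $\Psi(u\sqrt\lambda)\le Cu^{-2}$, and Theorem 1 gives (i). ∎

## 5. Proof of Corollary 3

### The set $V$

The ODE hypotheses of [1] include the following:

- $G$ is $C^2$ on a bounded open set $D$.
- $|\partial_x\varphi_s(x)|\le C^*e^{-\gamma s}$ for $x\in D$.
- An open set $D_\theta$ contains the $d$-neighbourhood of the orbit of $\xi$.
- The $d'$-neighbourhood of the forward orbit of $D_\theta$ lies in $D$.

They also require $d,d'$ to be large, in order to confine the iterates to $D_\theta$. We allow any $d,d'>0$.

Let $U$ be the closure of the forward orbit of $D_\theta$. It is compact and forward invariant, and $G$ is Lipschitz on it. Put $d''=d'/(2C^*)$.

Let $x,x'\in U$ with $|x-x'|\le d''$. By the derivative bound, the image of the segment $[x,x']$ stays within $d'/2$ of $\varphi_sx$ for as long as it is defined. So it is defined for all $s$, and $|\varphi_sx-\varphi_sx'|\le C^*e^{-\gamma s}|x-x'|$.

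Let $V$ consist of the points joined to $\xi$ by a finite chain in $U$ with steps at most $d''$. This set is compact and forward invariant, and it contains the $d$-neighbourhood of the orbit of $\xi$. In a shortest chain, nonadjacent points are more than $d''$ apart, so shortest chains have bounded length. Summing along such a chain gives the contraction estimate for $|x-x'|>d''$ as well. Hence (S) holds.

If $B\lambda\le d''$, the iterates stay in $V$ for as long as they stay in $D_\theta$.

### The mixing conditions

Here $\mathcal F_t=\sigma(\varepsilon_j:j\le t)$ and $\mathcal F_t^+=\sigma(\varepsilon_j:j>t)$, with $(\varepsilon_j)_{j\in\mathbb Z}$ i.i.d. Write $H_t=H(\theta,X_t)$. Ordinary uniform $L$-mixing of order $r$ means that
$$\gamma_r(j)=\sup_\theta\|H_0-E[H_0\mid\mathcal F^+_{-j}]\|_r$$
is summable. By independence of $\mathcal F_{-j}$ and $\mathcal F_{-j}^+$,
$$a_r(j):=\sup_\theta\|E[H_0\mid\mathcal F_{-j}]-G(\theta)\|_r\le\gamma_r(j).$$

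(a) By stationarity, either hypothesis gives $\Gamma<\infty$. Integrate the tail bound of Corollary 2(i).

(b) The sequence $a_r$ is nonincreasing and summable, hence $O(1/j)$. So $\Lambda$ is bounded. Integrate the tail bound of Corollary 2(ii).

(c) Condition (UCLM) provides random variables $\gamma^0_r(j)$ with $E\sum_j\gamma_r^0(j)<\infty$ such that, for each $\theta$ and $t\ge j$,
$$E^{1/r}\big[\,|H_t-E[H_t\mid\mathcal F^+_{t-j}\vee\mathcal F_0]|^r\,\big|\,\mathcal F_0\big]\le\gamma^0_r(j)\quad\text{a.s.}\tag{9}$$
Let $H'_t=E[H_t\mid\mathcal F_0^+]$. By stationarity and martingale convergence, $\|H_t-H_t'\|_r\to0$ as $t\to\infty$. So replacing $H_t$ by $H'_t$ changes the left side of (9) by a quantity tending to $0$ in probability.

After the replacement, the variable inside is $H'_t-E[H_t\mid\mathcal F^+_{t-j}]$. It is independent of $\mathcal F_0$, and its $L^r$ norm tends to $\|H_0-E[H_0\mid\mathcal F^+_{-j}]\|_r$. Thus $\gamma_r(j)\le E\gamma_r^0(j)$, and (b) applies. ∎

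## 6. Proof of Theorem 4

We predict the current iterate by the ODE started from an earlier iterate, and derive a self-bounding inequality for the prediction error. Let $T$ be as in Step 1, and define
$$Q(n)=\sup_{s\ge0}\Big\|\max_{j\le n}|\theta_{s+j}-\varphi_{\lambda j}\theta_s|\Big\|_p\le\operatorname{diam}V.$$
Put $\zeta_{k+1}=H(\theta_k,X_{k+1})-G(\theta_k)$.

For $1\le j\le m$, let $s=\max(k+1-j,0)$ and $\vartheta=\varphi_{\lambda(k-s)}\theta_s$. Then $\vartheta$ is $\mathcal F_{k+1-j}$-measurable and $\|\theta_k-\vartheta\|_p\le Q(m)$. Since $V$ is bounded, $h_k-G$ is $\alpha$-Hölder with a deterministic constant. Conditioning first on $\mathcal F_k$, we get
$$\|E[\zeta_{k+1}\mid\mathcal F_{k+1-j}]\|_p\le a(j)+\|(h_k-G)(\theta_k)-(h_k-G)(\vartheta)\|_p\le a(j)+CQ(m)^\alpha.$$

Let $m$ be a power of two with $m\le n\le2T/\lambda$. Lemmas 6 and 7, with $\sqrt{nm}\le n$, give
$$Q(n)\le C_1\lambda\big[\sqrt n\,\Lambda(m)+na(m)+nQ(m)^\alpha\big],\tag{10}$$
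where $C_1\ge1$ does not depend on $m,n,\lambda$.

Put $\delta=\lambda\sqrt m\,\Lambda(m)$, and note that $\lambda ma(m)\le\delta$. Taking $n=m$ in (10) gives
$$Q(m)\le2C_1\delta+C_1\lambda m\,Q(m)^\alpha.\tag{11}$$

Now take $n=\lceil T/\lambda\rceil$. By (S), $\|e_{(i+1)n}\|_p\le\frac14\|e_{in}\|_p+Q(n)$. Hence $\sup_t\|e_t\|_p\le(1+2C_0)Q(n)$, and (10) gives
$$\sup_t\|e_t\|_p\le C\big[\sqrt\lambda\,\Lambda(m)+a(m)+Q(m)^\alpha\big].\tag{12}$$

If $\alpha=1$, let $m$ be the largest power of two with $C_1\lambda m\le1/2$. Then $Q(m)\le4C_1\delta$ by (11), and every term in (12) is $O(\sqrt\lambda\,\Lambda(1/\lambda))$.

If $\alpha<1$, then (11) gives $Q(m)\le\max\{4C_1\delta,\ (2C_1\lambda m)^{1/(1-\alpha)}\}$. This proves (2).

It remains to evaluate the bounds for $a(j)=Cj^{-b}$. The case $\alpha=1$ is immediate. For $\alpha<1$, choose $m$ with $\delta^\alpha\asymp m^{-b}$, that is,
$$m\asymp\begin{cases}\lambda^{-2\alpha/(\alpha+2b)},&b>1/2,\\(\lambda\log(1/\lambda))^{-2\alpha/(1+\alpha)},&b=1/2,\\ \lambda^{-\alpha/(\alpha+b-\alpha b)},&b<1/2.\end{cases}\tag{13}$$
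In each case $\lambda m\to0$. From $\lambda m\delta^\alpha\asymp\lambda ma(m)\le\delta$ we get $(\lambda m)^{1/(1-\alpha)}\le C\delta$. So the last three terms of (2) are $O(m^{-b})$. The first term is $O(\sqrt\lambda)$ if $b>1/2$, and $O(m^{-b})$ otherwise. This gives the rate $\mathcal R_{\alpha,b}$. ∎

### Application to linear processes

Let $X_t=\sum_{j\ge0}c_j\varepsilon_{t-j}$ with $c_0\ne0$, $|c_j|\le C(1+j)^{-\beta}$ and $\beta>1/2$. Let the i.i.d. innovations be centred, have a bounded density, and lie in $L^r$ with $r\ge2$. As in [1], let
$$H(\theta,x)=\sum_{i=1}^Mg_i(\theta,x)1_{\{x\in I_i(\theta)\}},$$
where the $g_i$ are bounded and Lipschitz, and the $I_i(\theta)$ are intervals whose finite endpoints are Lipschitz in $\theta$.

The bounded density makes $(\theta,w)\mapsto EH(\theta,w+c_0\varepsilon_0)$ Lipschitz, so (R$_1$) holds. The functions
$$F_j(\theta,w)=EH\Big(\theta,\ w+\sum_{i<j}c_i\varepsilon_{-i}\Big),\qquad j\ge1,$$
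are averages of its translates and have the same Lipschitz constant.

Put $U_j=\sum_{i\ge j}c_i\varepsilon_{k-i}$. For $\mathcal F_{k-j}$-measurable $\vartheta$ we have $E[H(\vartheta,X_k)\mid\mathcal F_{k-j}]=F_j(\vartheta,U_j)$, while $G(\theta)=EF_j(\theta,U_j)$. Hence
$$|F_j(\vartheta,U_j)-G(\vartheta)|\le C(|U_j|+E|U_j|).$$
By (3), condition (M$_r$) holds with $a(j)=Cj^{1/2-\beta}$.

Under (S), Corollary 2 therefore gives, for $p<r$,
$$\sup_t\|e_t\|_p\le C\begin{cases}\sqrt\lambda,&\beta>1,\\ \sqrt\lambda\log(1/\lambda),&\beta=1,\\ \lambda^{\beta-1/2},&1/2<\beta<1.\end{cases}$$
If no resets occur, Theorem 4 gives $p=r$ as well. Section 7.1 shows that all three rates are attained.

## 7. Proof of Theorem 5

In this section $\Lambda$ is computed from $a(j)=j^{-b}$.

### 7.1 The cases $\alpha=1$ or $\mathcal R_{\alpha,b}(\lambda)=\sqrt\lambda$

In these cases $\mathcal R_{\alpha,b}\asymp\Delta:=\sqrt\lambda\,\Lambda(1/\lambda)$. Take the Gaussian linear process with $c_j=(1+j)^{-b-1/2}$, and the penalised median recursion
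$$H(\theta,x)=\tfrac12-1_{\{x\le\theta\}}-\theta,\qquad V=[-1,1],\quad\xi=0.$$
Then $G(0)=0$ and $G'\le-1$, so (S) holds and $e_t=\theta_t$. No resets occur for $\lambda\le1$. Conditions (R$_1$) and (M$_p$) were checked in Section 6, and (R$_1$) implies (R$_\alpha$) on $V$.

The projection of $H(0,X_k)=\frac12\operatorname{sign}X_k$ onto the closed linear span of the innovations is a fixed positive multiple of $X_k$. Therefore
$$\Big\|\sum_{k=1}^nH(0,X_k)\Big\|_2^2\ge c\Big\|\sum_{k=1}^nX_k\Big\|_2^2\ge c\sum_{i=1}^n\Big(\sum_{j<i}c_j\Big)^2\ge cn\Lambda(n)^2.$$

Take $n=\lfloor1/\lambda\rfloor$, and let $M_k$ be as in (4) with $x_k=0$. Then
$$\lambda\sum_{k=s}^{s+n-1}H(0,X_{k+1})=\theta_{s+n}-\theta_s-\lambda\sum_{k=s}^{s+n-1}\big(h_k(\theta_k)-h_k(0)+M_k\big).$$
The bounded conditional density gives $EM_k^2\le CE|\theta_k|$. With $\bar e=\limsup_t\|\theta_t\|_2$, letting $s\to\infty$ yields
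$$c\Delta\le C\bar e+C\sqrt{\lambda\bar e}.$$

By Theorem 4, $\sup_t\|\theta_t\|_4\le C\Delta\to0$. Since $\sqrt\lambda\le\Delta$, the last term is $o(\Delta)$, and so $\bar e\ge c\Delta$. Finally, $\|\theta_t\|_2^3\le\|\theta_t\|_1\|\theta_t\|_4^2$ gives $\limsup_tE|\theta_t|\ge c\Delta$ for all small $\lambda$.

### 7.2 The remaining cases

Now $\alpha<1$, and $\mathcal R_{\alpha,b}(\lambda)\asymp m^{-b}$ with $m$ as in (13).

We build a two-dimensional model whose first coordinate is a linear filter of a noise $\eta$. The data carry a lacunary Fourier series with random phases. At a gain $\lambda_l$, the $l$-th phase follows the first coordinate, and this produces a bias in the second.

**Scales.** We choose perfect squares $m_l$ with $m_{l+1}\ge m_l^2$. Each is taken large enough, given the earlier ones, to meet the finitely many requirements below. Put $\delta_l=m_l^{-b/\alpha}$. Taking $m_1$ large ensures
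$$2\sum_l\delta_l^\alpha\le1,\qquad2\sum_{l'>l}\delta_{l'}^\alpha\le\delta_l^\alpha/10.\tag{14}$$
Define
$$c^l_k=\begin{cases}1_{\{k=0\}},&b>1/2,\\k^{-b-1/2}1_{\{\sqrt{m_l}\le k<m_l\}},&b\le1/2,\end{cases}\qquad\quad\lambda_l=\frac{\delta_l}{\sqrt{m_l}\,\sum_kc_k^l}.$$
Since $\sum_kc^l_k\asymp\Lambda(m_l)$, the pair $(\lambda_l,m_l)$ satisfies (13). Consequently
$$\delta_l^\alpha\asymp\mathcal R_{\alpha,b}(\lambda_l),\qquad m_l^{-C}\le\lambda_l\le m_l^{-1-c},\qquad\lambda_l\le\delta_l\le1/2.\tag{15}$$

**The noise.** All innovations are independent and uniform on $[-1,1]$. Let $\mathcal F_t$ be generated by those with time index at most $t$.

If $b>1/2$, use one innovation sequence $(\varepsilon_t)$ and set $\eta_t=\eta_t^l=\varepsilon^l_t=\varepsilon_t$ for all $l$.

If $b\le1/2$, use independent sequences $(\varepsilon^l_t)_t$, $l\ge1$. Let $Z_t^l=\sum_kc^l_k\varepsilon^l_{t-k}$, and let $\hat Z^l_t$ be $Z^l_t$ clipped to $[-2^{-l},2^{-l}]$. Set
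$$\eta_t=\sum_l\hat Z_t^l,\qquad\eta_t^l=\sum_{l'<l}\hat Z^{l'}_t+Z_t^l.$$

In both cases $|\eta_t|\le1$ and $E\eta_t=0$. We claim that
$$\|\eta_t-\eta_t^l\|_1\le\delta_l/10,\qquad\|E[\eta_t\mid\mathcal F_{t-j}]\|_p\le C_pj^{-b}.\tag{16}$$
Only the case $b\le1/2$ needs proof.

By (3), $\|Z^l_t\|_q\le C_qm_l^{-b/2}$. Fix $q>2/\alpha$. For large $m_l$,
$$\|Z^l_t-\hat Z^l_t\|_1\le2^{l(q-1)}E|Z_t^l|^q\le\delta_l/20.$$
We may also require $\|Z^l_t\|_1\le2^{-l}\delta_{l-1}/20$ for $l\ge2$. These two estimates give the first bound in (16).

Next, the clipped version of $\sum_{k<j}c_k^l\varepsilon^l_{t-k}$ is symmetric and independent of $\mathcal F_{t-j}$. Since clipping is $1$-Lipschitz,
$$\|E[\hat Z_t^l\mid\mathcal F_{t-j}]\|_p\le\Big\|\sum_{k\ge j}c^l_k\varepsilon^l_{t-k}\Big\|_p\le C_p\max(j,\sqrt{m_l})^{-b}\,1_{\{m_l>j\}}.$$
As $\sqrt{m_{l+1}}\ge m_l$, the sum over $l$ is $O(j^{-b})$. This proves (16).

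**The phases.** Put $n_l=\lceil\lambda_l^{-2}\rceil$ and $J_l=n_l+m_l$. Define
$$Y^l_t=\lambda_l\sum_{0\le k<n_l}(1-\lambda_l)^k\eta^l_{t-k},\qquad\mu_l=Ee^{\mathrm iY^l_t/\delta_l},\qquad W^l_t=e^{\mathrm iY_t^l/\delta_l}-\mu_l.$$
The variable $W_t^l$ is centred and independent of $\mathcal F_{t-J_l}$.

For $m_l\le k<1/\lambda_l$, the innovation $\varepsilon^l_{t-k}$ enters $Y^l_t/\delta_l$ only linearly. Its coefficient is
$$\frac{\lambda_l}{\delta_l}\sum_{j<m_l}c_j^l(1-\lambda_l)^{k-j}\in\Big[\frac1{4\sqrt{m_l}},\frac1{\sqrt{m_l}}\Big].$$
Integrate out those of these innovations with time index after $t-j$, and use $0\le(\sin x)/x\le e^{-x^2/6}$ on $(0,1]$. For all $j\ge0$,
$$\big|E[e^{\mathrm iY_t^l/\delta_l}\mid\mathcal F_{t-j}]\big|\le2\exp\Big(-\frac{\min(j,1/\lambda_l)}{96m_l}\Big).$$
The same bounds hold for $|\mu_l|$. By (15), $1/(\lambda_lm_l)\ge m_l^c$, so we may assume $|\mu_l|\le1/10$.

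We deduce that, uniformly in $l$,
$$|E[W_t^l\mid\mathcal F_{t-j}]|\le C(1+j/m_l)^{-b-1}.\tag{17}$$
For $j\le1/\lambda_l$ this follows from the exponential bound. For $1/\lambda_l<j<J_l$, the left side is at most $4\exp(-m_l^c/96)$, while $J_l\le m_l^C$. For $j\ge J_l$ the left side vanishes.

**The model.** Let $X_{t+1}=(\eta_{t+1},(W^l_t)_{l\ge1})$, which takes values in a compact metrizable space. Take $V=[-1,1]^2$, $\xi=0$, and
$$H\big((u,v),X_{t+1}\big)=\Big(\eta_{t+1}-u,\ \ \sum_l\delta_l^\alpha\operatorname{Re}\big(e^{-\mathrm iu/\delta_l}W^l_t\big)-v\Big).$$
Then $G(\theta)=-\theta$, so (S) holds and $e_t=\theta_t=(u_t,v_t)$. By (14), no resets occur for $\lambda\le1$.

Since $\delta_{l+1}\le\delta_l/2$ and $0<\alpha<1$,
$$\sum_l\delta_l^\alpha\min(2,|u-u'|/\delta_l)\le C|u-u'|^\alpha.$$
So $H$ itself is $\alpha$-Hölder in $\theta$, and (R$_\alpha$) holds.

Condition (M$_p$) with $a(j)=C_pj^{-b}$ follows from (16), (17) and
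$$\sum_lm_l^{-b}\min\{1,(m_l/j)^{b+1}\}\le Cj^{-b}.$$

**The bias.** Run the algorithm with $\lambda=\lambda_l$, and let $t\ge J_l$. Then $u_t=\lambda_l\sum_{0\le k<t}(1-\lambda_l)^k\eta_{t-k}$. By (15) and (16), for large $m_l$,
$$E|u_t-Y_t^l|\le(1-\lambda_l)^{n_l}+\delta_l/10\le\delta_l/5.$$
We estimate the mean of the series in the second coordinate of $H(\theta_t,X_{t+1})$ in three parts.

- **The term $l$.** Since $\cos x\ge1-|x|$, its mean is at least
$$\delta_l^\alpha\big(E\cos((Y_t^l-u_t)/\delta_l)-|\mu_l|\big)\ge\tfrac7{10}\delta_l^\alpha.$$
- **The terms $l'>l$.** By (14), they total at most $\delta_l^\alpha/10$ in absolute value.
- **The terms $l'<l$.** The variable $W_t^{l'}$ is centred and independent of $u_{t-J_{l'}}$, and $|u_t-u_{t-J_{l'}}|\le2\lambda_lJ_{l'}$. So their means total at most $4\lambda_l\sum_{l'<l}J_{l'}/\delta_{l'}$ in absolute value. The sum depends only on earlier scales, and $\lambda_l\le\delta_l=o(\delta_l^\alpha)$ as $m_l\to\infty$. So this total is at most $\delta_l^\alpha/10$ for large $m_l$.

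Therefore $Ev_{t+1}\ge(1-\lambda_l)Ev_t+\lambda_l\delta_l^\alpha/2$ for $t\ge J_l$. It follows that
$$\liminf_{t\to\infty}E|e_t|\ge\liminf_{t\to\infty}Ev_t\ge\delta_l^\alpha/2\ge c\,\mathcal R_{\alpha,b}(\lambda_l).$$
Since $\lambda_l\to0$, Theorem 5 follows. ∎

The construction in Section 7.2 uses two dimensions and a sequence of gains. That suffices to rule out any better general upper bound. I do not claim the same lower bound in dimension one, or for every small gain in a single model.
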